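# A short proof that weak factorization systems form a semidistributive, trim, congruence uniform lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Rognerud proved that the weak factorization systems on a finite lattice form a semidistributive, trim and congruence uniform lattice. We give a short proof from the definitions, valid for every finite poset. It rests on two observations: each down-set of arrows in the product order defines a weak factorization system, and restriction to an interval is a lattice homomorphism. We also recover their descriptions of the congruence lattice and the spine, their bijection with cliques, and their theorem on $G$-transfer systems.

## 1. Introduction

### Definitions and statement

Let $P$ be a finite poset. An *arrow* is a pair $(a,b)$ with $a\le b$. Let $\Delta$ be the set of identity arrows $(a,a)$, and let $E$ be the set of the remaining, *proper*, arrows. In a poset the lifting property reads
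$$(a,b)\perp(c,d)\quad\Longleftrightarrow\quad\bigl(a\le c\text{ and }b\le d\ \Rightarrow\ b\le c\bigr).$$
For a set $S$ of arrows, put $S^\perp=\{f: e\perp f\text{ for all }e\in S\}$, and define ${}^\perp S$ symmetrically.

A *weak factorization system*, or simply a *system*, is a pair $x=(L_x,R_x)$ of sets of arrows such that:

- every arrow $(a,c)$ factors as $(a,b)\in L_x$ followed by $(b,c)\in R_x$;
- $e\perp f$ for all $e\in L_x$ and $f\in R_x$.

The usual retract axiom is vacuous in a poset. Let $W=W(P)$ be the set of systems, with $x\le y$ when $R_x\subseteq R_y$ and $L_x\supseteq L_y$. Reversing all arrows and exchanging the two classes gives $W(P^{\rm op})\cong W(P)^{\rm op}$. This is the duality used below.

In a finite lattice, an element $j$ is *join-irreducible* if it has a unique lower cover $j_*$. An element $m$ is *meet-irreducible* if it has a unique upper cover $m^*$. An element $s$ is *left modular* if $(y\vee s)\wedge z=y\vee(s\wedge z)$ whenever $y\le z$. Write $\operatorname{con}(u,v)$ for the least congruence identifying $u$ and $v$. The lattice is:

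- *semidistributive* if $x\vee y=x\vee z$ implies $x\vee y=x\vee(y\wedge z)$, and dually;
- *trim* if, for some $n$, it has exactly $n$ join-irreducibles, exactly $n$ meet-irreducibles, and a maximal chain of $n+1$ left modular elements;
- *congruence uniform* if the maps $j\mapsto\operatorname{con}(j_*,j)$ and $m\mapsto\operatorname{con}(m,m^*)$ are injective.

In every finite lattice both of these maps have image the set of join-irreducible congruences, so the last definition is often stated with "bijective".

**Theorem.** *For every finite poset $P$, the poset $W(P)$ is a semidistributive, trim and congruence uniform lattice.*

### Previous work

When $P$ is a lattice, this is the main result of Luo and Rognerud [LR, Theorems 1.2, 1.9, 1.11]. To my knowledge, theirs is the only previous proof. It runs as follows.

1. Systems are identified with transfer systems, using Franchere, Ormsby, Osorno, Qin and Waugh [FOOQW]. A description of joins as transitive closures then gives a short proof of semidistributivity.
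2. All cover relations of $W$ are characterized, and the join-irreducibles are deduced.
3. The lattice is shown to be extremal. Trimness follows from the theorem of Thomas and Williams [TW] that extremal semidistributive lattices are trim.
4. The covers are labelled by arrows. For each arrow a relation on $W$ is defined and checked to be transitive, compatible with joins and compatible with meets. Together with a criterion from [RST], this gives congruence uniformity.

Since then, Balchin and Spitz [BS] have described the irreducibles in the presence of a group action. Fargo, Hazel and Platt [FHP] have extended the correspondence with transfer systems to all finite posets, which shows that $W(P)$ is always a lattice.

### What is new

The proof below uses no transfer systems, no formula for generated systems, no characterization or labelling of the covers of $W$, and no external theorem. The congruences arise as kernels of homomorphisms, so their compatibility with meets and joins needs no separate check. The left modular chain is written down explicitly. Meets and joins in $P$ are never used, which gives the extension to arbitrary finite posets. That extension also appears to be new.

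Several ingredients have precedents.

- Lemma 1 is known [FOOQW, LR, FHP], and Step 4 is a general result of Day [D]. We prove both for completeness.
- The systems $s_I$ below occur in [LR] as the spine, which is described there after trimness is proved. See also [BCLT] for trees. Here they are the starting point. Their left modularity parallels that of brick-splitting torsion pairs [AIMP].
- Restriction to intervals is analogous to the lattice quotients of torsion classes in [DIRRT]. Other restriction maps for transfer systems appear in [FHP, BB].

Sections 2 and 3 contain the entire proof. Section 4 derives further results of [LR].

## 2. Basic facts

**Lemma 1.** *Let $x,y\in W$.*

*(a) We have $L_x\cap R_x=\Delta$, $R_x=L_x^\perp$ and $L_x={}^\perp R_x$. In particular, either inclusion in the definition of $x\le y$ implies the other.*

*(b) If $x\not\le y$, then $R_x\cap L_y$ contains a proper arrow.*

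*(c) $W$ is a lattice, with $R_{x\wedge y}=R_x\cap R_y$ and $L_{x\vee y}=L_x\cap L_y$.*

*Proof.* (a) Factoring $(a,a)$ shows that it lies in both classes, and $(a,b)\perp(a,b)$ forces $a=b$. Given $(a,c)\in L_x^\perp$, factor it as $(a,b)\in L_x$ and $(b,c)\in R_x$. Then $(a,b)\perp(a,c)$ gives $b=a$, so $(a,c)\in R_x$. The last equality is dual.

(b) Take $(a,c)\in R_x\setminus R_y$ and factor it as $(a,b)\in L_y$ and $(b,c)\in R_y$. Then $a\ne b$. Since $e\perp(a,c)$ implies $e\perp(a,b)$, we have $(a,b)\in L_x^\perp=R_x$.

(c) The set $W$ has greatest element $(\Delta,\Delta\cup E)$. Put $R=R_x\cap R_y$ and $L={}^\perp R$. Then $L$ contains $L_x\cup L_y$, and it is closed under composition (lift twice). Given an arrow $(a,c)$, choose $b\le c$ maximal with $(a,b)\in L$. If we factor $(b,c)$ in $x$, the left factor is an identity by maximality, so $(b,c)\in R_x$. Likewise $(b,c)\in R_y$. Thus $(L,R)$ is a system, and it is the meet of $x$ and $y$. Joins are dual. ∎

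## 3. Proof of the theorem

We use two partial orders on $E$, the product order and containment of intervals:
$$(a,b)\preceq(c,d)\iff a\le c\text{ and }b\le d,$$
$$(a,b)\subseteq(c,d)\iff c\le a\text{ and }b\le d.$$

**Observation A.** *For each down-set $I$ of $(E,\preceq)$, the pair*
$$s_I=\bigl(\Delta\cup(E\setminus I),\ \Delta\cup I\bigr)$$
*is a system.*

Every arrow lies in one of the two classes, so it factors trivially. Lifting always holds when one of the two arrows is an identity. If $e\in E\setminus I$ and $f\in I$, then $e\not\preceq f$, so $e\perp f$ holds vacuously. ∎

**Observation B.** *For $f\in E$, write $x\mathrel{\theta_f}y$ if $R_x$ and $R_y$ contain the same proper arrows $e\subseteq f$. Then $\theta_f$ is a congruence of $W$.*

Let $f=(c,d)$ and let $Q$ be the interval $[c,d]$ of $P$. A factorization of an arrow of $Q$ stays in $Q$, so systems on $P$ restrict to systems on $Q$. Restriction commutes with intersection of right classes and with intersection of left classes. By Lemma 1(c), it is therefore a lattice homomorphism $W(P)\to W(Q)$. Its kernel is $\theta_f$. ∎

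### Step 1. The irreducibles

For $e\in E$, let $j_e$ be the least system whose right class contains $e$. It exists by Lemma 1(c).

Both $I=\{f\in E:f\preceq e\}$ and $I\setminus\{e\}$ are down-sets, and $j_e\le s_I$. Hence $e$ is the $\preceq$-greatest proper arrow of $R_{j_e}$, so the $j_e$ are distinct. Moreover, $j_e^-:=j_e\wedge s_{I\setminus\{e\}}$ satisfies
$$R_{j_e^-}=R_{j_e}\setminus\{e\}.\tag{1}$$
If $x<j_e$, then $e\notin R_x$, so $x\le j_e^-$. Thus $j_e$ is join-irreducible, with lower cover $j_e^-$.

There are no other join-irreducibles, because every $x$ is the join of the $j_e$ with $e\in R_x\cap E$. So $W$ has exactly $|E|$ join-irreducibles. Dually, it has exactly $|E|$ meet-irreducibles.

### Step 2. Congruence uniformity

By (1),
$$\theta_f\text{ separates }j_e^-\text{ from }j_e\iff e\subseteq f.\tag{2}$$
Suppose that $\operatorname{con}(j_e^-,j_e)=\operatorname{con}(j_f^-,j_f)$. The congruence $\theta_f$ separates the second pair, so it separates the first. Hence $e\subseteq f$, and by symmetry $e=f$. The statement for meet-irreducibles is dual.

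### Step 3. Trimness

We claim that each $s=s_I$ is left modular. Let $y\le z$, and put $u=y\vee(s\wedge z)$ and $v=(y\vee s)\wedge z$. Then $y\le u\le v\le z$. If $u\ne v$, Lemma 1(b) gives a proper arrow $e\in R_v\cap L_u\subseteq R_z\cap L_y$. It lies in one of the two classes of $s$.

- If $e\in R_s$, then $e\in R_{s\wedge z}\subseteq R_u$, contradicting $e\in L_u$.
- If $e\in L_s$, then $e\in L_{y\vee s}\subseteq L_v$, contradicting $e\in R_v$.

So $u=v$, as claimed.

Now let $I$ run through the initial segments of a linear extension of $(E,\preceq)$. This gives a chain of $|E|+1$ left modular elements from the bottom of $W$ to the top. It is maximal because consecutive right classes differ by one arrow. By Step 1, $W$ is trim.

### Step 4. Semidistributivity

We use the following fact about any finite lattice.

> $(*)$ If $v$ covers $u$, and $y\le v$ but $y\not\le u$, then there is a join-irreducible $j\le y$ with $j\not\le u$ and $\operatorname{con}(j_*,j)=\operatorname{con}(u,v)$.

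To see this, take $j$ minimal with $j\le y$ and $j\not\le u$. Everything strictly below $j$ lies below $u$, so $j$ is join-irreducible with $j_*=j\wedge u$. Also $j\vee u=v$. Joining with $u$ sends the pair $(j_*,j)$ to $(u,v)$, and meeting with $j$ sends it back. So the two pairs generate the same congruence.

Now suppose that $x\vee y=x\vee z=v$ in $W$, but $x\vee(y\wedge z)<v$. Choose a lower cover $u$ of $v$ with $x\vee(y\wedge z)\le u$. Since $x\le u$, neither $y$ nor $z$ lies below $u$. By $(*)$ there are join-irreducibles $j\le y$ and $k\le z$, not below $u$, with $\operatorname{con}(j_*,j)=\operatorname{con}(k_*,k)$. Step 2 gives $j=k\le y\wedge z\le u$, a contradiction. The other semidistributive law is dual.

This proves the theorem. ∎

## 4. Further consequences

Nothing in this section is needed for the theorem. We recover Proposition 1.10 and Theorems 1.12, 1.13, 1.5 and 1.6 of [LR]. Except in Proposition 5, $P$ is any finite poset. Note that right classes are closed under composition, since $R_x=L_x^\perp$.

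### The spine

The *spine* of $W$ is the union of its chains of maximum length.

**Proposition 2.** *The following are equivalent for $x\in W$:*

*(i) $x$ lies on the spine;*

*(ii) every arrow lies in $L_x\cup R_x$;*

*(iii) $x=s_I$ for a down-set $I$ of $(E,\preceq)$.*

*Hence the spine is isomorphic to the lattice of down-sets of $(E,\preceq)$.*

(In [LR, Proposition 1.10] the order on $E$ is written in the opposite direction.)

*Proof.* Along a strictly increasing chain, right classes grow strictly and left classes shrink strictly. With Step 3, this shows that the maximum length is $n=|E|$. On a chain $x_0<\dots<x_n$, the system $x_i$ must have $i$ proper right arrows and $n-i$ proper left arrows. These sets are disjoint, so (i) implies (ii).

Assume (ii), and let $(a,b)\preceq(c,d)$ be proper arrows with $(c,d)\in R_x$. Since $(a,d)\not\perp(c,d)$, we get $(a,d)\in R_x$. Since $(a,b)\not\perp(a,d)$, we get $(a,b)\in R_x$. This proves (iii).

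Finally, every down-set is an initial segment of a linear extension, so (iii) implies (i). ∎

### The congruence lattice

**Proposition 3.** *The map $\theta\mapsto C(\theta)=\{e\in E:j_e^-\mathrel\theta j_e\}$ is an isomorphism from the congruence lattice of $W$ to the lattice of up-sets of $(E,\subseteq)$.*

*Proof.* A congruence of a finite lattice is generated by the covers it collapses. By $(*)$ with $y=v$, the congruence $\theta$ is therefore generated by the pairs $(j_e^-,j_e)$ with $e\in C(\theta)$. So $C$ is an order embedding. By (2), each up-set $U$ equals $C\bigl(\bigcap_{f\notin U}\theta_f\bigr)$. It remains to show that $C(\theta)$ is always an up-set.

For $b\in P$, let $R$ consist of the identities and the arrows $(p,q)$ with $p=b$ or $b\not\le q$. Then $w_b=({}^\perp R,R)$ is a system. Indeed, an arrow $(p,q)\notin R$ has $b\le q$. If $p\not\le b$, it lies in ${}^\perp R$. If $p\le b$, it factors as $(p,b)\in{}^\perp R$ followed by $(b,q)\in R$.

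For $a<b$, abbreviate $j_{(a,b)}$ to $j_{ab}$. By Step 1, each proper right arrow of $j_{ab}$ has target at most $b$. Since $j_{ab}\le w_a$, the only one with target $b$ is $(a,b)$. So all proper right arrows of $j_{ab}^-$ have target strictly below $b$.

Let $a<b<c$, and let $I$ be the down-set of proper arrows with target strictly below $c$. The previous paragraph gives
$$j_{ab}^-\vee j_{bc}\le w_b,\qquad j_{ab}\vee j_{bc}^-\le s_I.$$
Hence neither join has $(a,c)$ in its right class. On the other hand, $t=j_{ab}\vee j_{bc}$ does, by composition.

If $(a,b)$ or $(b,c)$ lies in $C(\theta)$, then $t$ is congruent to one of the two displayed joins, say $t'$. Therefore $j_{ac}=j_{ac}\wedge t$ is congruent to $j_{ac}\wedge t'\le j_{ac}^-$, and so $(a,c)\in C(\theta)$. Thus $C(\theta)$ is closed under extending an interval at either end. ∎

### Group actions

**Proposition 4.** *Let a finite group $G$ act on $P$ by order automorphisms. Then the sublattice $W^G$ of invariant systems is semidistributive, trim and congruence uniform.*

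*Proof.* An orbit in a finite poset is an antichain, so both $\preceq$ and $\subseteq$ induce partial orders on $E/G$. We repeat Section 3 with orbits in place of arrows.

In Step 1, let $j_e$ be the least invariant system with $e$ in its right class. Use the down-set $I$ generated by $Ge$ and the down-set $I\setminus Ge$. The argument shows that the irreducibles of either kind are indexed by $E/G$, and that $R_{j_e^-}=R_{j_e}\setminus Ge$.

The restriction of $\theta_f$ to $W^G$ then separates $j_e^-$ from $j_e$ exactly when $ge\subseteq f$ for some $g\in G$. Step 2 follows by antisymmetry in $E/G$. In Step 3, add one orbit at a time along a linear extension of $(E/G,\preceq)$. Step 4 is unchanged. ∎

On a finite lattice, the right classes of systems are exactly the *transfer systems*: the sets of arrows that contain $\Delta$ and are closed under composition and pullback [FOOQW, Theorem 4.13]. So when $P$ is the subgroup lattice of $G$ under conjugation, $W^G$ is the lattice of $G$-transfer systems.

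### Cliques

Call $S\subseteq E$ *elevating* if $e\perp f$ for all distinct $e,f\in S$. These sets are the cliques of the elevating graph of [LR].

**Proposition 5.** *If $P$ is a finite lattice, then $S\mapsto x_S=\bigvee_{e\in S}j_e$ is a bijection from the elevating sets to $W$.*

*Proof.* For $e=(c,d)\in E$, we first show that
$$j_e=\bigl({}^\perp\{e\},\ \Delta\cup\{(b\wedge c,b):b\le d\}\bigr).$$
The two classes satisfy the lifting condition. An arrow $(a,b)\not\perp e$ has $a\le c$ and $b\le d$, so it factors through $b\wedge c$ as required. The pair is therefore a system with $e$ in its right class. Its left class is the largest possible for such a system, so it equals $j_e$.

It follows that $L_{x_S}={}^\perp S$ for every $S\subseteq E$, and that
$$(a,b)\not\perp e\ \Longrightarrow\ (m,b)\in R_{j_e}\text{ for some }m\text{ with }a\le m<b.\tag{3}$$

*Surjectivity.* Given $x$, choose $S\subseteq E$ with $x_S=x$ that minimizes $\sum_{(a,b)\in S}|[a,b]|$. Suppose that $f=(a,b)$ and $e$ are distinct members of $S$ with $f\not\perp e$. Take $m$ as in (3). Replace $f$ by $(a,m)$, or delete $f$ if $m=a$. The join is unchanged, because $(a,m)\in R_{j_f}$ and $f$ is the composite of $(a,m)$ and $(m,b)\in R_{j_e}$. The sum decreases, a contradiction. So $S$ is elevating.

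*Injectivity.* Let $S$ and $T$ be elevating with $x_S=x_T=x$, and let $f=(a,b)\in S$. Since $f\notin L_x={}^\perp T$, some $e\in T$ has $f\not\perp e$. Take $m$ as in (3).

The proper arrow $(m,b)$ lies in $R_x$, so $(m,b)\not\perp h$ for some $h\in S$. As $a\le m$, also $f\not\perp h$, which forces $h=f$. Now $(m,b)\not\perp(a,b)$ gives $m=a$. Hence $f\in R_{j_e}$, that is, $j_f\le j_e$.

By symmetry, $j_e\le j_{f'}$ for some $f'\in S$. Then $f\in R_{j_{f'}}$, so $f\notin L_{j_{f'}}={}^\perp\{f'\}$, which forces $f=f'$. Hence $j_f=j_e$, and $f=e\in T$. Thus $S\subseteq T$, and by symmetry $S=T$. ∎
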